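\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\volt}{volt}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\title[Minimal volume links in exponential time]{Minimal volume hyperbolic links and the Dehn parental test in exponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
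Schmalian showed that the least volume of a $k$-component hyperbolic link in a 3-manifold $M$ is computable. We show that it can be computed in singly exponential time, together with a list containing all minimising exteriors, and that computing it is NP-hard. Singly exponential time also suffices to decide whether $M$ is a Dehn filling of another manifold. The main step is to prove that every minimising exterior can be described with polynomially many bits.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact orientable 3-manifold whose boundary is empty or a union of tori. A link in $M$ is \emph{hyperbolic} if the interior of its exterior has a complete hyperbolic metric of finite volume, and this is then called the volume of the link. Write $\volt_k(M)$ for the least volume of a $k$-component hyperbolic link in $M$, and $\volt(M)$ for the minimum over $k\geq0$. The numbers $\volt_k(S^3)$ have been determined for $k=1,2,4$ \cite{CM,Ago,Yos}, and $\volt$ is the invariant studied in \cite{KRSTT}.

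Schmalian \cite{Sch} proved that $\volt_k(M)$ and $\volt(M)$ are computable, and that one can find a finite list containing all the minimising exteriors. That paper bounds neither the running time nor the size of the minimisers, and we know of no such bound elsewhere. We prove the following.

\begin{theorem}\label{thm:main}
There is an algorithm that, given $M$ triangulated with $t$ tetrahedra and integers $k,b\geq1$, runs in time
$$2^{\poly(t+k)}\poly(b)$$
and computes $\volt_k(M)$ and $\volt(M)$ to within $2^{-b}$. For each of the two minima it also lists hyperbolic links in $M$ whose volumes are within $2^{-b}$ of that minimum, and the list contains every minimising link up to homeomorphism of the exterior.
\end{theorem}

We complement this with a lower bound.

\begin{theorem}\label{thm:hard}
Computing $\volt_k(M)$ to within $\varepsilon$ is NP-hard, even if $M$ is hyperbolic and $k$ and $1/\varepsilon$ are given in unary.
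\end{theorem}

So the exponent $\poly(t+k)$ in Theorem \ref{thm:main} cannot be lowered to $(t+k)^{o(1)}$, unless every problem in NP can be solved in time $2^{n^{o(1)}}$.

Theorem \ref{thm:main} rests on a structural result. A volume bound controls the thick part of a link exterior, but says nothing about its Margulis tubes. For minimisers we can control these too.

\begin{theorem}\label{thm:links}
Let $X$ be the exterior of a minimal volume $k$-component hyperbolic link in a manifold $M$ with $t$ tetrahedra, where $k\geq 1$. Then there are a hyperbolic manifold $N$ with $\poly(t+k)$ tetrahedra and multi-slopes $\sigma,\mu$ with $\poly(t+k)$ bits such that $N(\sigma)\cong X$ and $N(\sigma,\mu)\cong M$. In particular there are at most $2^{\poly(t+k)}$ such exteriors, and each has systole at least $2^{-\poly(t+k)}$.
\end{theorem}

The links in Theorem \ref{thm:main} are output as triples $(N,\sigma,\mu)$. The key step of \cite{Sch} is the \emph{Dehn parental test}, which decides whether one manifold is a Dehn filling of another. We bound this in the same way.

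\begin{theorem}\label{thm:parent}
Let $N$ and $M$ be oriented and have $n$ tetrahedra in total. If $M$ is a Dehn filling of $N$, then $M\cong N(s)$ for a multi-slope $s$ with $\poly(n)$ bits. Whether it is one can be decided in time $2^{\poly(n)}$.
\end{theorem}

For $M=S^3$ this problem is NP-hard \cite{dMRST}, and de Mesmay and Tancer \cite{dMT} recently solved that case in doubly exponential time.

Our outline comes from \cite{Sch}: fill short slopes, follow the Seifert fibred pieces as they collapse, and record the twisting by words in $GL_2(\Z)$. Related qualitative analyses of Dehn fillings appear in \cite{Mar,RY}, and our moves on Seifert fibred pieces are versions of Neumann's plumbing calculus \cite{Neu}. Two further ideas give polynomial bounds. After each filling we retriangulate the hyperbolic pieces in terms of their volume, which drops by a definite amount. We then shorten all the excessively long slopes simultaneously. We must also compare manifolds whose filling slopes are written in binary. Kuperberg's homeomorphism algorithm \cite{Kup} comes only with an elementary recursive bound, so Section \ref{sec:recog} supplies the test that we need.

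Some questions remain. As in \cite{Sch}, we cannot remove every non-minimiser from the list, because we cannot decide whether two volumes are equal. We also do not prove hardness for $\volt(M)$, or for fixed $k$.

\subsection{Conventions}
\begin{itemize}
\item[-] Manifolds are compact and oriented, with empty or toroidal boundary. They are connected unless obtained by cutting. Homeomorphisms preserve orientation. We count $S^3$ as a lens space.
\item[-] The letters $c,C$ denote positive universal constants, and $\poly$ a universal polynomial. Each may change from line to line.
\item[-] For data of size $n$, \emph{exponential} means at most $2^{\poly(n)}$. A number, vector or matrix is \emph{small} if its entries are at most $2^{\poly(n)}$ in absolute value. Thus small integers have polynomially many bits.
\item[-] A \emph{framing} is a positively oriented basis $e_1,e_2$ of $H_1$ of each boundary torus. A triangulated manifold is framed by simple closed edge paths, after a bounded number of subdivisions. Slopes are primitive vectors $s\in\Z^2$, and $|s|$ is the maximum norm. A \emph{multi-slope} is a choice of slopes on some of the boundary tori.
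\item[-] A \emph{description} of $Y$ is a framed triangulated manifold $N$ with a multi-slope $\sigma$ such that $Y=N(\sigma)$. Its \emph{size} is the number of tetrahedra plus the number of bits of $\sigma$.
\end{itemize}
By repeated squaring, a description gives a presentation of $\pi_1(Y)$ of polynomial length. Hence the torsion subgroup of $H_1$ has small order, both for $Y$ and for its double covers. A description also gives a triangulation of $Y$ of exponential size, whose edges are labelled by words of exponential length in this presentation.

\section{Preparatory Results}

\subsection{Cutting along Spheres and Tori}

A torus is \emph{essential} if it is embedded, incompressible and not boundary parallel. A manifold with no essential torus is \emph{atoroidal}. Call a Seifert fibred space \emph{triangular} if its base is a sphere with a total of three cone points and boundary circles. By geometrisation, an irreducible atoroidal manifold is hyperbolic, triangular, a lens space, a solid torus or $T^2\times I$.

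The next two results are variants of known arguments; compare the parallelity bundles of \cite{Lac} and the weight bounds of \cite{Mij}.

\begin{lemma}\label{lem:cut}
Let $Y$ have $n$ tetrahedra, and let $F$ be a normal surface of weight $w$ consisting of $O(n)$ spheres and tori. Cut along $F$ and cap the spheres to get $Y_F$. In time $\poly(n,w)$ we can triangulate $Y_F$ with $O(n)$ tetrahedra, keeping the framing of $\partial Y$, so that the gluing matrices have entries at most $\poly(n,w)$. Each arc into which $F$ cuts an edge of $Y$ consists of $O(1)$ straight segments in the new triangulation.
\end{lemma}

\begin{proof}
The surface cuts the tetrahedra into cells, all but $O(n)$ of which lie between parallel normal discs. The latter fit together along their vertical faces into an $I$-bundle over a surface $\Sigma$, tiled by $O(w)$ polygons. There are $O(n)$ edges in $\partial\Sigma$, since each corresponds to a face of one of the other cells. The $\partial I$-bundle over the interior of $\Sigma$ embeds in two copies of $F$. So $\Sigma$ has $O(n)$ components, each of bounded genus.

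In each component choose a minimal subgraph of the 1-skeleton that contains the boundary, has at least one edge, and has a disc as complement. Forget its interior vertices of valence two where possible, and cone off the disc. This divides $\Sigma$ into $O(n)$ triangles without changing $\partial\Sigma$. Replace the cells of the $I$-bundle by the prisms over these triangles, subdivide, and cone off the boundary spheres.

A framing curve on a new torus is homotopic to an edge path of length $O(nw)$ in $F$, and the entries of the gluing matrices are intersection numbers of such paths. Each arc in the statement is an edge of a retained cell or an $I$-fibre.
\end{proof}

\begin{proposition}\label{prop:decomp}
Given a triangulated $Y$, we can find its prime summands in exponential time, and cut each irreducible summand along a maximal system of disjoint, pairwise non-parallel essential tori. The pieces have triangulations of polynomial size, the gluing matrices are small, and the framing of $\partial Y$ is kept.
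\end{proposition}

\begin{proof}
We use the following facts about a manifold with $m$ tetrahedra \cite{JT,HLP,Mat}. If it is reducible, it has an essential normal sphere of weight $2^{O(m)}$. If it is irreducible with compressible boundary, it has a compressing disc of such weight. If it is irreducible and has an essential torus, it has one of such weight. Also, $S^3$ and $T^2\times I$ can be recognised in exponential time \cite{Schl,HH}. By listing normal surfaces and applying Lemma \ref{lem:cut}, we can therefore test irreducibility, boundary incompressibility and atoroidality in exponential time. So it suffices to show that the required systems exist with small weight, since we can then try every candidate.

Let $F$ be a possibly empty normal system of spheres of weight $w$, no two of them normally parallel. If $Y_F$ is reducible, it has an essential normal sphere of weight $2^{O(n)}$. Extend the arcs of Lemma \ref{lem:cut} to the centres of the caps, and shrink the caps until they miss this sphere. We obtain a sphere in $Y-F$ which meets the 1-skeleton of $Y$ at most $2^{O(n)}(w+1)$ times. Normalise it in the complement of $F$, which is a barrier in the sense of \cite{JR}. The weight does not increase, and one of the resulting spheres is essential in $Y_F$. Add that sphere to $F$. By Kneser--Haken finiteness this stops after $O(n)$ steps, with weight $2^{O(n^2)}$. Now $Y$ is the connected sum of the irreducible components of $Y_F$ and a known number of copies of $S^2\times S^1$. Repeat the argument with tori in each component.
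\end{proof}

\subsection{Representation Varieties}

\begin{theorem}[{\cite[Chapter 13]{BPR}}]\label{thm:sample}
Let a real algebraic set be defined by integer polynomials of degree at most $n$ in at most $n$ variables, with total bit size at most $n$. It has at most exponentially many connected components. In exponential time one can find a point in each component, with coordinates of exponential bit size in a number field of exponential degree.
\end{theorem}

We call these points \emph{samples}. The theorem applies to spaces of representations of $\pi_1(Y)$ when $Y$ is given by a description, since we may take all relators to have length at most three. A representation in $PSL_2$ is encoded by matrices in $SL_2$ that satisfy the relations up to sign.

\subsection{Hyperbolic Manifolds}

For any $Y$, let $\vol(Y)$ be the total volume of the hyperbolic pieces of its prime summands. This is a fixed multiple of the relative simplicial volume. It does not increase under Dehn filling, and it is at most $C$ times the number of tetrahedra \cite{Thu,Som}. A hyperbolic manifold has volume at least $1/2$ \cite{GMM}, and at least its number of cusps \cite{Ada}.

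The \emph{normalised length} $L(s)$ of a slope is its length on the cusp torus scaled to have area one. For a multi-slope put $L(\sigma)^{-2}=\sum_jL(\sigma_j)^{-2}$, with $L(\emptyset)=\infty$. The coordinates of a slope are its intersection numbers with the framing curves. So if both framing curves have normalised length at most $P$, then
\begin{equation}\label{eq:height}
|s|/P\leq L(s)\leq 2P|s|.
\end{equation}
Fix $\varepsilon_0>0$ much smaller than the Margulis constant.

\begin{theorem}[\cite{HK08,FPS}]\label{thm:HK}
There is a constant $L_0$ with the following property. Let $N$ be hyperbolic and $L=L(\sigma)\geq L_0$. Then $N(\sigma)$ is hyperbolic, and it is reached from $N$ through cone manifolds whose cone angles all equal $\alpha$, for $0<\alpha\leq2\pi$. The cores form a geodesic link of total length $\ell\leq0.05$. Moreover:
\begin{enumerate}
\item $|2\pi/\ell-L^2|<29$. This also holds for the meridians of any geodesic link of total length $\ell\leq0.05$, measured in its complement, which is hyperbolic.
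\item $\pi^2/(2L^2)\leq\vol N-\vol N(\sigma)\leq2\pi^2/L^2$. This also holds for non-primitive classes $\sigma_j$, in which case $N(\sigma)$ is a hyperbolic orbifold.
\item The natural inclusions map the $\varepsilon_0$-thick part of each of $N$ and $N(\sigma)$ into the $\varepsilon_0/2$-thick part of the other, and they are 2-bilipschitz.
\item A closed geodesic of length at most $0.05$ in one of $N$ and $N(\sigma)$, other than a core, gives a closed geodesic of at most twice that length in the other.
\end{enumerate}
\end{theorem}

The deformation is given by \cite[Theorem 5.17]{FPS}. Parts (1), (3) and (4) follow from Corollary 6.13, Theorem 1.2, and Corollaries 7.20 and 7.24 of that paper. Part (2) follows from \cite[Theorem 5.12]{HK08}, whose upper and lower bounds depend only on $L$ and are both asymptotic to $\pi^2/L^2$.

\begin{lemma}\label{lem:drop}
If $N$ is hyperbolic, $R\geq2L_0$ and $L(s)\leq R$, then $\vol N(s)\leq\vol N-\pi^2/(2R^2)$.
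\end{lemma}

\begin{proof}
Choose an integer $m$ with $L_0\leq mL(s)\leq R$. The hyperbolic orbifold $N(ms)$ satisfies the stated bound. A manifold cover of it of degree $d$ maps to $N(s)$ with degree $d$. Now compare simplicial volumes.
\end{proof}

\begin{definition}
A framed triangulated hyperbolic manifold is \emph{$P$-bounded} if it has at most $P$ tetrahedra and its framing curves have normalised length at most $P$. A \emph{$\Lambda$-model} of $X$ is a description $X=N(\sigma)$ with $N$ hyperbolic and $L(\sigma)\geq\Lambda$.
\end{definition}

\begin{lemma}\label{lem:model}
\begin{enumerate}
\item If $N$ is $P$-bounded and $L(\sigma)\geq L_0$, then the framing curves of $N(\sigma)$ have normalised length at most $\poly(P)$.
\item For $\Lambda\geq L_0$, every hyperbolic $X$ of volume at most $V$ has a $\Lambda$-model $N(\sigma)$ in which $N$ is $\poly(V,\Lambda)$-bounded.
\end{enumerate}
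\end{lemma}

\begin{proof}
Suppose that a curve of length $l$ in the $\varepsilon_0/2$-thick part is homotopic to a slope $s$. Its lift avoids the corresponding $\varepsilon_0/2$-thin horoball. Projection to this horoball does not increase lengths, and the horospherical torus has area at least $c$. Hence $L(s)\leq Cl$.

For (1), the tori bounding the $\varepsilon_0$-thin cusps of $N$ have area at most $2\vol N\leq CP$. So the framing curves have length $\poly(P)$ on them. Apply Theorem \ref{thm:HK}(3) and the previous paragraph.

For (2), put $\delta=c/(V\Lambda^2)$. There are at most $CV$ closed geodesics shorter than $\delta$. Remove from $X$ the $\varepsilon_0$-thin parts about these geodesics and about the cusps, and call the result $N$. For suitable $c$, the meridians satisfy $L(\sigma)\geq\Lambda$ by Theorem \ref{thm:HK}(1). In the metric of $X$, the injectivity radius on $N$ is at least $\delta/2$, and $\partial N$ has bounded curvature and a collar of definite width. So $N$ has bounded geometry at scale $\delta$. It therefore has a triangulation with $O(V/\delta^3)$ tetrahedra, each uniformly bilipschitz to a regular one of side $\delta$. The framing curves have length $\poly(V,\Lambda)$ and lie in the $\varepsilon_0$-thick part of $X$. Conclude as in (1).
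\end{proof}

\begin{lemma}\label{lem:apriori}
Let $Z$ be hyperbolic, with a description of size $n$.
\begin{enumerate}
\item The number $1/\sys(Z)$ and the normalised lengths of the framing curves are small.
\item Let $N$ be $\poly(n)$-bounded, $L(\sigma)\geq L_0$, and $\phi\colon N(\sigma)\to Z$ a homeomorphism. Then $\sigma$ and the matrices of $\phi$ on the boundary tori are small.
\end{enumerate}
\end{lemma}

\begin{proof}
The diameter of a closed hyperbolic manifold is at most $C$ times the length of any presentation of its fundamental group \cite[Theorem 9.1]{AL}. A geodesic of length $\ell$ has a tube of radius at least $\frac12\log(1/\ell)-C$ \cite{Mey}. This bounds the systole when $Z$ is closed.

On a cusp, name the framing curves $a,b$ so that $L(a)\geq L(b)$. Then $L(a)\geq1$ and $L(ma+b)\geq(m-1)L(a)$. Fill every cusp along such a slope, with $m=\poly(n)$ large enough for Theorem \ref{thm:HK} to apply. Part (4) of that theorem and the closed case bound $\sys(Z)$. Next fill just one cusp in this way. The systole bound applies to the result, so $L(ma+b)$ is small by Theorem \ref{thm:HK}(1). Hence $L(a)$ is small. This proves (1).

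For (2), fill $N$ along all of $\sigma$ except $\sigma_j$. The result is the complement of the $j$th core in $Z$, and there $L(\sigma_j)^2\leq2\pi/\sys(Z)+29$. So $\sigma_j$ is small by Lemma \ref{lem:model}(1) and \eqref{eq:height}. By Mostow rigidity $\phi$ preserves normalised lengths. So its matrices are small by (1), Lemma \ref{lem:model}(1) and \eqref{eq:height}.
\end{proof}

\begin{lemma}\label{lem:volume}
Given a description of size $n$ of a hyperbolic manifold $Z$, we can compute $\vol Z$ to within $2^{-b}$ in time $2^{\poly(n)}\poly(b)$.
\end{lemma}

\begin{proof}
Sample the representations in $PSL_2(\C)$ for which the framing curves have trace $\pm2$. By local rigidity the conjugacy class of the holonomy is a connected component, so it contains a sample. Triangulate $Z$ and cone off its boundary tori. For a sample $\rho$, map the lifted vertices equivariantly to $\partial\HH^3$, sending cone points to fixed points of the peripheral groups. The volume of $\rho$ is the sum of the signed volumes of the resulting ideal tetrahedra. These are values of the Bloch--Wigner dilogarithm, which can be approximated in polynomial time. No representation has volume greater than $\vol Z$ in absolute value \cite{Thu,Fra}. So $\vol Z$ is the largest absolute value found.
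\end{proof}

\subsection{Seifert Fibred Spaces}

Given a Seifert fibration, choose a section over the complement of the exceptional fibres and one regular fibre. This determines the Seifert invariants, and a fibre slope and a section slope on each boundary torus. We call a fibration of a framed manifold \emph{controlled} if all of these are small for some section. Equivalently, the multiplicities and fibre slopes are small, and so is the Euler number relative to small section slopes.

\begin{lemma}\label{lem:seifert}
The fibration of a triangular manifold $Z$ given by a description is controlled.
\end{lemma}

\begin{proof}
Suppose first that $Z$ is closed, so that
$$\pi_1(Z)=\langle x_1,x_2,x_3,h\mid h\text{ central},\ x_i^{\alpha_i}h^{\beta_i},\ x_1x_2x_3\rangle .$$
An irreducible representation in $SL_2(\C)$ sends $h$ to $\pm I$. So there are finitely many up to conjugacy, and each conjugacy class is a component of $\Hom(\pi_1Z,SL_2(\C))$. Choose $\zeta_i\neq\pm1$ with $\zeta_i^{\alpha_i}=(-1)^{\beta_i}$. There are matrices $x_i$ with eigenvalues $\zeta_i^{\pm1}$ and product $I$. With $h=-I$ they give a representation, which is irreducible unless $\zeta_1=\zeta_2^{\pm1}\zeta_3^{\pm1}$. So there are at least $\alpha_1/2-3$ components, and $\alpha_1$ is small by Theorem \ref{thm:sample}. Likewise $\alpha_2$ and $\alpha_3$ are small. The Euler number $e$ is small because either $e=0$ or $|H_1(Z)|=|e|\alpha_1\alpha_2\alpha_3$.

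If $Z$ has boundary, let $h_j$ be the fibre slope on the $j$th torus. Some slope $s_j$ with $|s_j|\leq2$ meets $h_j$ at least $\max(2,|h_j|)$ times. Apply the closed case to $Z(s)$.
\end{proof}

We also use the following classical facts \cite[Chapter 1]{AFW}. A Seifert fibred space with boundary has a unique fibration up to isotopy, unless it is a solid torus, $T^2\times I$, or the twisted $I$-bundle over the Klein bottle. The last has two fibrations, which exchange the fibre with a section slope. So if one of them is controlled, then so is the other. A closed Seifert fibred space with infinite fundamental group and contractible universal cover has a unique fibration up to isomorphism, with one flat exception. A closed triangular manifold has only one triangular fibration up to isomorphism.

Finally, suppose that incompressible tori cut an irreducible manifold into hyperbolic and triangular pieces. Delete, one at a time, the tori across which fibrations can be matched. The result is the JSJ decomposition, and the deleted tori are vertical in its Seifert fibred pieces. We call this \emph{amalgamation}.

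\section{Twist Words}

Put
$$S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \langle y_0,\dots,y_r\rangle=T^{y_0}ST^{y_1}\cdots ST^{y_r}.$$

\begin{definition}
A \emph{twist word} in integer variables $x=(x_1,\dots,x_d)$ is a product of constant matrices in $GL_2(\Z)$ and of matrices $T^{y(x)}$, where each $y$ is an affine function with integer coefficients. Its \emph{size} is the number of bits needed to write it.
\end{definition}

Apply the Euclidean algorithm to the constants, and use $JT^y=T^{-y}J$ and $JS=-SJ$. This rewrites any twist word as $\pm\langle y_0(x),\dots,y_r(x)\rangle$, possibly followed by $J$, with a polynomial increase in size. We have
\begin{equation}\label{eq:blow}
ST^0S=-I,\qquad STS=T^{-1}ST^{-1},\qquad ST^{-1}S=-TST.
\end{equation}
Call $\langle y_0,\dots,y_r\rangle$ \emph{reduced} if $|y_i|\geq2$ for $0<i<r$. Its first column is $(p_0,p_1)$, where $p_{r+1}=0$, $p_r=1$ and $p_i=y_ip_{i+1}-p_{i+2}$. In the reduced case, induction gives $|p_i|>|p_{i+1}|$ for $1\leq i\leq r$. So $|p_i/p_{i+1}|$ lies between $|y_i|-1$ and $|y_i|+1$ for $i<r$, and hence
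\begin{equation}\label{eq:product}
3^{-r}\prod_{i<r}(1+|y_i|)\leq|\langle y_0,\dots,y_r\rangle e_1|\leq\prod_{i<r}(1+|y_i|).
\end{equation}

\begin{lemma}\label{lem:shrink}
Let $W_1,\dots,W_m$ be twist words of total size $n$, let $2\leq K\leq2^{\poly(n)}$, and let $x^*\in\Z^d$ be arbitrary. There is $x'\in\Z^d$ such that every $W_i(x')e_1$ is small and, for each $i$,
$$W_i(x')e_1=W_i(x^*)e_1\qquad\text{or}\qquad K\leq|W_i(x')e_1|\leq|W_i(x^*)e_1|/K.$$
\end{lemma}

\begin{proof}
Since $Je_1=e_1$, we may take each word to be $\pm\langle y_0(x),\dots,y_r(x)\rangle$. Whenever an exponent $y_i$ with $0<i<r$ takes the value $0$ or $\pm1$ at $x^*$, eliminate it using \eqref{eq:blow}. This lowers $r$, so we end with words that are reduced at $x^*$. They agree with the original words wherever the eliminated exponents keep their values. Let $\mathcal F$ consist of the eliminated exponents and the exponents of the final words. It is a set of polynomially many affine functions with small coefficients. Let $r_0$ bound the lengths $r$ of the words.

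Let $D\geq2$ be a small number, to be chosen below. By pigeonhole there is $B=D^l$, with $0\leq l\leq|\mathcal F|$, such that no $|f(x^*)|$ with $f\in\mathcal F$ lies in $(B,DB]$. Call $f$ \emph{low} if $|f(x^*)|\leq B$, and \emph{high} otherwise. The eliminated exponents are low.

Consider the linear equations $f(x)=f(x^*)$ for low $f$. In what follows $A_1,A_2,A_3$ are small numbers that do not depend on $B$ or $D$. By Cramer's rule the equations have a rational solution of norm at most $A_1B$, and their kernel has a basis over $\mathbb Q$ of integer vectors $u_i$ of norm at most $A_1$. Subtracting integer multiples of the $u_i$ from $x^*$ gives an integer solution $x^0$ near the rational one. Thus $|f(x^0)|\leq A_2B$ for all $f\in\mathcal F$.

If $D>A_2$, then $f(x^0)\neq f(x^*)$ for each high $f$. So the linear part of a high $f$ does not vanish on the kernel. Some combination $u$ of the $u_i$, with coefficients in $\{0,\dots,|\mathcal F|\}$, therefore makes all these linear parts non-zero. Put $K'=3^{r_0}K$. Each high $f$ satisfies $|f(x^0+qu)|\leq K'$ for at most $2K'+1$ integers $q$. So for some $0\leq q\leq|\mathcal F|(2K'+1)$, the point $x'=x^0+qu$ satisfies
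$$K'<|f(x')|\leq A_3B\quad\text{for every high }f.$$

Now choose $D>\max(A_2,2A_3K')$, where we assume $A_3\geq1$. The final words are reduced at $x'$ and their exponents there are small. By \eqref{eq:product} their first columns are small. If $y_0,\dots,y_{r-1}$ are all low, the first column is unchanged. Otherwise \eqref{eq:product} shows that its new norm is at least $3^{-r_0}K'=K$. It also shows that the ratio of the new norm to the old is at most $3^{r_0}(1+A_3B)/(DB)\leq1/K$.
\end{proof}

The next lemma is needed only for torus bundles.

\begin{lemma}\label{lem:conj}
Let $A\in SL_2(\Z)$ be a value of a twist word of size $n$. Suppose that $\tr A$ is small, and that $y$ is small if $A$ is conjugate to $\pm T^y$. Then $UAU^{-1}$ is small for some $U=\langle z_0,\dots,z_q\rangle$ with $q\leq\poly(n)$ and $z_i\in\Z$.
\end{lemma}

\begin{proof}
Conjugate $A$ by a power of $T$ into the form $\pm T^y$ or $\pm T^{y_1}S\cdots T^{y_r}S$. While $r\geq2$ and some $|y_i|\leq1$, rotate the word and shorten it by \eqref{eq:blow}. The total conjugator has polynomially many factors. It suffices to show that the final exponents are small.

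If the final word is $\pm T^y$ or $\pm T^yS$, this holds by hypothesis. Otherwise all $|y_i|\geq2$, and the trace is $\pm(y_1p-p'-p'')$. Here $p,p',p''$ are the continuants of $(y_2,\dots,y_r)$, $(y_3,\dots,y_r)$ and $(y_2,\dots,y_{r-1})$, defined by the recursion above. As before $|p'|,|p''|<|p|$. So $|y_1|\leq|\tr A|+2$, and by rotation the same holds for every $y_i$.
\end{proof}

\section{Finding Minimal Volume Links}

In this section we deduce Theorems \ref{thm:main}, \ref{thm:links} and \ref{thm:parent} from two propositions, proved in Sections \ref{sec:param} and \ref{sec:recog}. The first places any filling of $N$ that gives $M$ in a family of such fillings which has a short description. A \emph{condition} on $x$ is an equation $W(x)e_1=v$, with $W$ a twist word and $v$ a constant vector.

\begin{proposition}\label{prop:param}
Let $N$ and $M$ have $n$ tetrahedra in total, and let $N(s^*)\cong M$. There are a list of conditions on variables $x$, a solution $x^*$ of them, and a division of the filled tori into three kinds:
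\begin{itemize}
\item[-] \emph{bound} tori, on which we require $s_j=W_j(x)e_1$;
\item[-] \emph{free} tori, on which $s_j$ is arbitrary;
\item[-] \emph{pairs} of tori, on which we require $(s_i,s_j)=(Ge_1,W_{ij}(x)Gv_{ij})$ for some $G\in SL_2(\Z)$.
\end{itemize}
The conditions, the twist words $W_j,W_{ij}$ and the primitive vectors $v_{ij}$ have total size $\poly(n)$. The multi-slope $s^*$ meets the requirements at $x^*$. If $s$ meets them at any solution of the conditions, then $N(s)\cong M$. Either torus of a pair may be listed first.
\end{proposition}

\begin{proposition}\label{prop:recog}
In exponential time we can:
\begin{enumerate}
\item decide whether a triangulated manifold is hyperbolic, and if so estimate the normalised length of a given slope to within a factor $1.1$;
\item decide whether two descriptions give homeomorphic manifolds.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:parent}]
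Apply Proposition \ref{prop:param}. Choose $e_1$ on each free torus and $G=I$ for each pair. Every slope is now the first column of a twist word. Apply Lemma \ref{lem:shrink} to these words and to those in the conditions, taking $K$ larger than the norm of every right-hand side. The second alternative of the lemma is then impossible for a condition. So $x'$ satisfies the conditions, and it gives a small $s$ with $N(s)\cong M$. To decide whether a filling exists, try all small multi-slopes using Proposition \ref{prop:recog}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
We first bound the volume. Myers \cite[Theorem 6.1]{Mye} constructs a hyperbolic knot in any triangulated manifold of the kind we consider. The construction takes a handle decomposition derived from a fixed subdivision, and puts a fixed tangle in each $0$-handle. So the knot exterior has polynomially many tetrahedra. Apply this to the exterior of a $(k-1)$-component unlink in $M$. It follows that $\vol X=\volt_k(M)\leq\poly(t+k)$.

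By Lemma \ref{lem:model}(2), $X$ has a $2L_0$-model $N(\sigma)$ in which $N$ is $\poly(t+k)$-bounded. Let $\mu$ consist of the meridians of the link, so that $N(\sigma,\mu)\cong M$.

\medskip\noindent\textbf{Claim.} There is an integer $K\leq\poly(t+k)$ with the following property. Suppose that $N(\sigma',\mu')\cong M$, that $\sigma'$ agrees with $\sigma$ outside a non-empty set $I$ of indices, and that $|\sigma'_j|\geq K$ for $j\in I$. Then $\min_I|\sigma_j|<K\min_I|\sigma'_j|$.

\medskip
To see this, let $N_I$ be $N$ filled along the $\sigma_j$ with $j\notin I$. It is hyperbolic. Let $L$ and $L'$ be the normalised lengths in $N_I$ of $(\sigma_j)_{j\in I}$ and $(\sigma'_j)_{j\in I}$. By Lemma \ref{lem:model}(1) and \eqref{eq:height}, they agree with $\min_I|\sigma_j|$ and $\min_I|\sigma'_j|$ up to a factor $\poly(t+k)$. For suitable $K$, a failure of the claim thus gives $L'\geq L_0$ and $L>2L'$. Then $N(\sigma')$ is the hyperbolic exterior of a $k$-component link in $M$, and
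$$\vol N(\sigma')\leq\vol N_I-\frac{\pi^2}{2L'^2}<\vol N_I-\frac{2\pi^2}{L^2}\leq\vol X.$$
This contradicts minimality and proves the claim.

Apply Proposition \ref{prop:param} to $s^*=(\sigma,\mu)$. We next make every torus bound, altering $\mu$ if necessary but not $\sigma$. On a free torus of $\mu$ use $e_1$, and on a pair of tori of $\mu$ use $G=I$. On a free torus of $\sigma$, the claim applied to $\sigma'_j=(K,1)$ gives $|\sigma_j|<K^2$. So we may treat $\sigma_j$ as a constant.

Each remaining pair $(i,j)$ can be ordered so that torus $i$ belongs to $\sigma$. Choose a unipotent $U\in SL_2(\Z)$ with bounded entries that fixes neither $e_1$ nor $v_{ij}$. The maps $q\mapsto U^qe_1$ and $q\mapsto W_{ij}(x^*)U^qv_{ij}$ are injective. So for some $0\leq q\leq2(2K+1)^2$ both vectors have norm at least $K$, and the first of them is small. Apply the claim with $G=U^q$. It shows that one of $s^*_i,s^*_j$ is small, and we reorder the pair so that this is $s^*_i$. The matrix $G$ that gives $s^*$ is then $G_0T^{a^*}$, with $G_0$ small and $a^*\in\Z$. Introduce a new variable $a$, with value $a^*$ at $x^*$, and require $s_i=G_0e_1$ and $s_j=W_{ij}(x)G_0T^av_{ij}$.

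All the tori are now bound. Apply Lemma \ref{lem:shrink} as in the previous proof, with its constant at least $K$. We get small $\sigma',\mu'$ with $N(\sigma',\mu')\cong M$. For each $j$, either $\sigma'_j=\sigma_j$ or $K\leq|\sigma'_j|\leq|\sigma_j|/K$. By the claim, the set of $j$ for which the second alternative holds is empty. So $\sigma=\sigma'$, and $(N,\sigma,\mu')$ is the required triple. The systole bound follows from Lemma \ref{lem:apriori}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
List all triples $(N,\sigma,\mu)$ of the size given by Theorem \ref{thm:links} in which $\mu$ has $k$ slopes. Using Proposition \ref{prop:recog}, keep those for which $N$ is hyperbolic, the estimate of $L(\sigma)$ is at least $1.5L_0$, and $N(\sigma,\mu)\cong M$. Each of these gives a $k$-component hyperbolic link in $M$. Every minimising exterior occurs, since the previous proof produced a $2L_0$-model. Compute the volumes to within $2^{-b-2}$ by Lemma \ref{lem:volume}. Output the least value found, and the triples whose computed volume exceeds it by at most $2^{-b-1}$.

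If $M$ is hyperbolic, then by Lemma \ref{lem:drop} the empty link alone realises $\volt(M)$. Otherwise a minimising link has at most $\volt_1(M)\leq\poly(t)$ components, and we run the algorithm for each such $k$.
\end{proof}

\section{Parametrising Dehn Ancestry}\label{sec:param}

\subsection{Proof Sketch}

To prove Proposition \ref{prop:param}, we split $N(s^*)$ into simple blocks and absorb solid tori until the geometric decomposition of $M$ appears. Volume bounds the number of steps. Each step remains valid for any other filling that satisfies one short equation. The final decomposition has small coordinates because $M$ has few tetrahedra, so it too is specified by short equations.

\subsection{Diagrams}

\begin{definition}
A \emph{block} is one of the following.
\begin{itemize}
\item[-] A \emph{hyperbolic block} is a framed triangulated hyperbolic manifold.
\item[-] A \emph{pants block} is a pair of pants times a circle, framed by the fibre $e_1$ and the boundary $e_2$ of a section. Changing the section changes the three framings by $T^{a_1},T^{a_2},T^{a_3}$, where $a_1+a_2+a_3=0$.
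\item[-] A \emph{leaf} is a solid torus, with a basis for $H_1$ of its boundary and the coordinates of its meridian. Unless we say otherwise, the meridian is $e_1$.
\end{itemize}
The boundary tori of blocks are called \emph{ports}. A \emph{diagram} consists of finitely many blocks, matrices that glue some ports in pairs by orientation-reversing maps, and an integer $g\geq0$. It represents the connected sum of its components and $g$ copies of $S^2\times S^1$. Its size is the number of bits needed to write it. The \emph{slope} of a leaf is its meridian, in the coordinates of the port to which it is glued. A \emph{piece} is a hyperbolic or pants block together with its leaves.
\end{definition}

Fix $V=\poly(n)$ with $V\geq\vol N+1$. Put $\lambda=L_0\sqrt V$ and $\Lambda=8L_0V$. Let $P=\poly(V)$ be the bound that Lemma \ref{lem:model}(2) gives for $V$ and $2\Lambda$. The spare factors of two below allow for the approximations made in Section \ref{sec:recog}.

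\begin{lemma}\label{lem:diagram}
Let $Y$ be framed and have $\poly(n)$ tetrahedra, with $\vol Y\leq V$. Then $Y$ has a diagram of size $\poly(n)$, and small matrices relate the framing of $\partial Y$ to the unglued ports. The hyperbolic blocks are $2P$-bounded and come from $\Lambda$-models of the hyperbolic pieces of $Y$. Their total volume is at most $\vol Y+\pi^2/(16\lambda^2)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:decomp}. Replace each hyperbolic piece by a $P$-bounded $2\Lambda$-model, and each triangular piece by a pants block with leaves. The slopes and changes of framing are small by Lemmas \ref{lem:apriori}(2) and \ref{lem:seifert}. A solid torus is a leaf, a lens space is two leaves, and $T^2\times I$ is a pants block with one leaf. In these cases the data are small because they are bounded by homology. There are at most $2V$ hyperbolic pieces. Passing to the block of a $\Lambda$-model adds volume at most $2\pi^2/\Lambda^2$ to each, and $4\pi^2V/\Lambda^2=\pi^2/(16\lambda^2)$.
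\end{proof}

Take such a diagram for $N$ and attach leaves along $s^*$. We call these leaves \emph{original}. They use the framing of $\partial N$ as basis, so their meridians are the vectors $s^*_j$. We simplify the diagram by three moves, each of which removes a leaf of slope $s$.
\begin{enumerate}
\item The leaf is on a hyperbolic block $H$, and $L(s)\leq2\lambda$. Then $|s|\leq4\lambda P$, so $H(s)$ has a triangulation with $\poly(n)$ tetrahedra. Replace $H$ and the leaf by the diagram of $H(s)$ from Lemma \ref{lem:diagram}.
\item The leaf is on a pants block, and $s=\pm e_1$. Their union is the connected sum of two solid tori whose meridians are fibres. Replace it by two leaves.
\item The leaf is on a pants block, and $s=\pm T^ae_2$. Their union is $T^2\times I$, which identifies the other two ports by $T^{\pm a}J$, with a sign fixed by the conventions. Delete this union and compose the gluing matrices. If just one of the two ports is glued, the port glued to it becomes unglued. If the two ports are both unglued, or are glued to each other, set the component aside. It is $T^2\times I$ or a torus bundle.
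\end{enumerate}
When a move replaces a connected sum by its summands, we increase $g$ so that the same manifold is represented. The increase depends only on which ports are glued, and not on the matrices.

By Lemmas \ref{lem:drop} and \ref{lem:diagram}, move (1) lowers the total volume of the hyperbolic blocks by at least $\pi^2/(8\lambda^2)-\pi^2/(16\lambda^2)$. So this total stays at most $V$, and the move occurs $O(V^2)$ times. All hyperbolic blocks remain $2P$-bounded \emph{for the same $P$}. Hence each such move inserts a diagram whose size is bounded by one fixed polynomial. Moves (2) and (3) remove a pants block. So every sequence of moves has polynomial length.

Stop when moves (2) and (3) do not apply and every leaf on a hyperbolic block has $L(s)\geq\lambda$. A block has at most $V$ cusps, so the leaves on a hyperbolic block then form a multi-slope of normalised length at least $L_0$. Each component is now a leaf, two leaves glued together, $T^2\times I$, a torus bundle that was set aside, or a union of hyperbolic and triangular pieces. Call a component of the last kind \emph{regular}. Its pieces are irreducible with incompressible boundary, so it is a prime summand of $M$.

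\begin{lemma}\label{lem:regular}
In a regular component, the sections of the pants blocks can be chosen so that the slopes of all leaves and the gluing matrices between all pieces are small.
\end{lemma}

\begin{proof}
Let $Y$ be the component. Call a decomposition of $Y$ along incompressible tori \emph{controlled} if its pieces can be framed so that:
\begin{itemize}
\item[-] the gluing matrices are small;
\item[-] each hyperbolic piece, with its framing, has a triangulation of polynomial size;
\item[-] each other piece has a controlled fibration.
\end{itemize}

We first show that the JSJ decomposition is controlled. Apply Proposition \ref{prop:decomp} to $M$. The summand $Y$ is not a lens space, a solid torus or $T^2\times I$. If it is not a torus bundle, the proposition cuts it into hyperbolic and triangular pieces, and this decomposition is controlled by Lemma \ref{lem:seifert}. It stays controlled under amalgamation, because relative Euler numbers add up to small corrections from the gluing matrices. If $Y$ is a torus bundle, then it is Seifert fibred, since amalgamating the pieces of a regular component cannot produce $T^2\times I$. Its base is Euclidean, so the multiplicities are at most $6$. The Euler number is bounded by the torsion in $H_1$ of $Y$ or of a double cover.

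The given decomposition of $Y$ also amalgamates to the JSJ decomposition. By the uniqueness statements after Lemma \ref{lem:seifert}, the fibrations obtained in this way are controlled. Choose sections that witness this, and frame each deleted torus by the fibre and the section. This shows that the given decomposition is controlled.

For a hyperbolic piece, Lemma \ref{lem:apriori}(2) shows that the slopes of its leaves are small, and that its ports differ from these framings by small matrices. For a triangular piece the same holds for a suitable section, since its fibration is controlled.
\end{proof}

\subsection{Proof of Proposition \ref{prop:param}}

\begin{proof}
Fix a sequence of moves for $s^*$ as above. We repeat it with unknown meridians $s_j$ on the original leaves and with twist words as gluing matrices. Initially these words are small constants. The slope of a leaf is always $W(x)m$, where $W$ is a twist word. Here $m=s_j$ for an original leaf, and $m=e_1$ otherwise.

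At a move of type (1) or (2), impose $W(x)m=s$, where $s$ is the small slope that occurred for $s^*$. At a move of type (3), introduce a new variable $a$ and impose $T^{-a}W(x)m=\pm e_2$, with the sign that occurred for $s^*$. The value of $a$ for $s^*$ is the corresponding coordinate of $x^*$. Whenever the imposed equation holds, the move preserves the manifold represented, and the new gluing matrices are again twist words.

At the end we impose equations that fix the homeomorphism type of each component.
\begin{itemize}
\item[-] For a regular component, introduce variables $a_1,a_2$ for each pants block, and change its section by $(a_1,a_2,-a_1-a_2)$. Require the slopes and gluing matrices to take the small values given by Lemma \ref{lem:regular}. A matrix equation amounts to two conditions, one for each column.
\item[-] For a torus bundle with monodromy $W(x)$, the matrix $W(x^*)$ satisfies the hypotheses of Lemma \ref{lem:conj}. This is because the bundle and its double covers have small torsion in $H_1$. Introduce variables $z_0,\dots,z_q$, put $U=\langle z_0,\dots,z_q\rangle$, and require $UW(x)U^{-1}$ to equal the small matrix given by that lemma.
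\item[-] For two leaves glued together, not both original, use the coordinates of one that is not original. The other has slope $W(x)m$. Its second coordinate for $s^*$ is zero or, up to sign, the order of $H_1$ of a summand of $M$. So it is small. Introduce a variable $a$ and impose $T^aW(x)m=v$, where $v$ is a small vector that this expression attains for $s^*$.
\item[-] For two original leaves glued by $W(x)$, the component depends only on the $SL_2(\Z)$-orbit of $(s_i,W(x)^{-1}s_j)$. As in the previous case, the orbit for $s^*$ contains some $(e_1,v_{ij})$ with $v_{ij}$ small. Declare these tori to be a pair. This works in either order.
\item[-] A single leaf or a copy of $T^2\times I$ needs no equation. If the leaf is original, its torus is free.
\end{itemize}

Each original leaf that is neither free nor paired occurs in exactly one equation. That equation has the form $W(x)s_j=v$ with $v$ small, and we read it as the definition $s_j=W(x)^{-1}v$ of a bound slope. The other equations are conditions on $x$. There are polynomially many moves. Each inserts words of polynomial size and concatenates existing words without duplicating them. So the total size is $\poly(n)$. If $x$ satisfies the conditions and $s$ meets the requirements, the same moves take $N(s)$ to the same connected sum as $N(s^*)$. Hence $N(s)\cong M$.
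\end{proof}

\section{Recognising a Dehn Filling}\label{sec:recog}

In this section we prove Proposition \ref{prop:recog}, by making Lemma \ref{lem:diagram} algorithmic. As in Manning's algorithm \cite{Man}, we look for the holonomy among the isolated representations. We identify it by a process in the spirit of Stallings folding.

\subsection{Closed Pieces}

\begin{lemma}\label{lem:closed}
Let $Y$ be a closed manifold, given by a description, which is known to be hyperbolic, triangular or a lens space. In exponential time we can decide which it is, and in the last two cases find its oriented invariants. In the first case we can find its oriented holonomy. We can then also list the elements that move a base point to within polynomial distance of any given point of exponential bit size.
\end{lemma}

\begin{proof}
Put $\pi=\pi_1(Y)$. If $Y$ is triangular, let $h$ be the fibre and let $\Delta=\pi/\langle h\rangle$ be the triangle group.

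\medskip\noindent\textbf{Step 1: candidates.}
Sample $\Hom(\pi,PSL_2(\C))$ and $\Hom(\pi,PSL_2(\R))$. Keep the samples $\rho$ for which $\Ad\rho$ is irreducible over $\C$ and $H^1(\pi;\Ad\rho)=0$. The conjugacy class of such a representation is a connected component. Let $\Gamma$ be the image of $\pi$ under the product of all the kept samples. We store its elements as tuples of matrices.

If $Y$ is hyperbolic, a conjugate of the holonomy is kept by Weil rigidity, so $\Gamma=\pi$. If $Y$ is triangular, every kept sample has trivial centraliser and so kills $h$. If $\Delta$ is hyperbolic, its Fuchsian representation is kept, so $\Gamma=\Delta$. In all other cases $\Gamma$ is virtually abelian.

Let $d=3$ for complex samples and $d=2$ for real ones. Call $\rho$ \emph{geometric} if $\Gamma$ acts through $\rho$ properly and cocompactly on $\HH^d$. A geometric sample exists with $d=3$ exactly when $Y$ is hyperbolic, and with $d=2$ exactly when $\Delta$ is hyperbolic. It is faithful on $\Gamma$, which has no non-trivial finite normal subgroup in these cases.

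\medskip\noindent\textbf{Step 2: a test for being geometric.}
Fix $r>0$ with $\cosh r$ rational. Triangulate $Y$ with exponentially many tetrahedra, and let $Y_\Gamma$ be the cover with deck group $\Gamma$. Send its vertices equivariantly to the orbit of a base point $o\in\HH^d$, and extend by geodesic coning. The edges have exponential length, so this map has exponential Lipschitz constant. Subdivide and round. We obtain a triangulation of $Y$ of exponential size and an equivariant map $p$ from the vertices of $Y_\Gamma$ to $\HH^d$, under which adjacent vertices are less than $r$ apart.

Write $u\sim v$ if $u$ and $v$ are equal or adjacent. Enlarge this relation $\Gamma$-equivariantly by the following rule:
$$\text{if }u\sim v\sim w\text{ and }\operatorname{dist}(p(u),p(w))<2r,\text{ then }u\sim w.$$
We store one element of $\Gamma$ for each orbit of related pairs.

Suppose that the process stabilises. Let $B_v$ be the open ball of radius $r$ about $p(v)$. Form $E$ from the disjoint union of the $B_v$ by gluing $B_u$ to $B_v$ along their whole intersection whenever $u\sim v$. The rule makes these identifications transitive. Unrelated balls are disjoint in $E$, so $E$ is Hausdorff. Thus $E$ is a connected manifold with an equivariant local isometry to $\HH^d$.

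The test succeeds if each closed ball $\overline B_v$ is covered by the $B_w$ with $w\sim v$. This is a question in $d$ real variables, and can be decided in time polynomial in its length. If the test succeeds, then each $\overline B_v$ lifts to $E$. There are finitely many orbits of balls, so $E$ is complete and $E=\HH^d$. Any two balls that meet are then related, and each is related to only finitely many. So $\rho$ is geometric.

\medskip\noindent\textbf{Step 3: a geometric sample passes in exponential time.}
Let $\rho$ be geometric. The quotient $\HH^d/\Gamma$ has polynomial diameter, by \cite[Theorem 9.1]{AL} or Lemma \ref{lem:seifert}, and has volume at least $c$. So a ball of polynomial radius contains $\rho(\gamma)o$ for at most exponentially many $\gamma$. Hence there are at most exponentially many orbits of related pairs, and the process stabilises.

We must also bound the matrices that occur. The group $\Gamma$ has a second presentation of polynomial length in which an element of displacement $l$ has word length at most $2^{\poly(n)}(1+l)$. For $\Delta$, take the usual presentation, with repeated squaring. For hyperbolic $Y$, take the presentation given by the model built in Lemma \ref{lem:model}, whose slopes are small by Lemma \ref{lem:apriori}(2). The tubes removed there have polynomial radius, so pushing a geodesic out of them multiplies its length by at most an exponential factor.

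Apply Theorem \ref{thm:sample} to this second presentation. It shows that every kept sample has a conjugate in which the new generators have exponential bit size. So, in every kept sample, the trace of an element of exponential displacement has exponential logarithmic height. The matrix of $\gamma$ is determined linearly by the traces of $\gamma g_1,\dots,\gamma g_4$, where the $g_i$ are words of bounded length in the first presentation that span the matrix algebra. All the stored elements have exponential displacement, so they have exponential bit size.

The straight simplex spanned by the images of mutually adjacent vertices lies in the ball about each of them. So $p$ extends to an equivariant map $Y_\Gamma\to E$. If $d=3$, the composite $Y\to E/\Gamma\to\HH^3/\Gamma$ is a homotopy equivalence. Hence $H_3(E/\Gamma)\neq0$, and $E/\Gamma$ is closed.

If $d=2$ and $E/\Gamma$ were not closed, its orbifold group would be a free product of cyclic groups. The image of $\pi$ in it would be another such product, mapping onto $\Delta$. It would have trivial centre, so $h$ would die in it and it would be isomorphic to $\Delta$. This is impossible, so $E/\Gamma$ is closed in this case too.

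In both cases $E=\HH^d$, so the test succeeds. We run it on every kept sample, abandoning any run that exceeds the time just found. The orientation of a hyperbolic $Y$ is detected by the sign of the volume in Lemma \ref{lem:volume}. We list group elements by walking through related balls.

\medskip\noindent\textbf{Step 4: Seifert invariants when $\Delta$ is infinite.}
If no sample is geometric, look for a character $\chi$ of $\pi$ of order $3$, $4$ or $6$ with $H^1(\pi;\C_\chi)\neq0$. One exists if $\Delta$ is Euclidean, and none exists if $\pi$ is finite. A cohomologically non-trivial cocycle with small values in $\Z[\chi]$ gives a discrete cocompact action on $\C$. This action kills $h$, so it is the standard action of $\Delta$.

So, whenever $\Delta$ is infinite, we have its action on the hyperbolic or Euclidean plane. Take an equivariant map from $Y_\Delta$ to this plane which is in general position and is projectively linear on each simplex. Let $K_1,K_2,K_3\subset Y$ be the preimages of the three cone points, and $K_0$ that of a regular point. These are disjoint oriented 1-cycles of exponential size. By integer linear algebra, find $b_1,b_2,b_3$ such that $\sum b_iK_i$ bounds a 2-chain whose intersection number with $K_0$ is one.

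Any two equivariant maps are equivariantly homotopic. A generic homotopy gives disjoint homologies in $Y\times I$ between the corresponding cycles, so the set of solutions $(b_i)$ does not depend on the map. For the Seifert projection the $K_i$ are fibres. The 2-chain then restricts, in the exterior of the exceptional fibres, to the class of a section. If the meridian of $K_i$ is $\alpha_ic_i+\beta_ih$, with $c_i$ the boundary of this section, then $c_i$ is homologous to $-\beta_iK_i$ in the solid torus about $K_i$. Thus solutions exist, and any solution gives the Seifert invariants $\beta_i$, up to one sign fixed by the conventions.

\medskip\noindent\textbf{Step 5: finite $\pi$.}
The order of $\pi$ is small, by Lemma \ref{lem:seifert} or by homology. Sample $\Hom(\pi,U(2))$. A sample with largest image is faithful, so we can construct $\pi$ and the covers of $Y$ explicitly. If $\pi$ is cyclic, the oriented lens space $Y$ is determined by its linking form together with its Reidemeister torsions \cite[\S\S29--30]{Coh}. These can be computed in exponential time.

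Otherwise $\langle h\rangle$ is the centre of $\pi$, and has order $|\Delta||e|$. For each of the bases $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ and $(2,3,5)$, the Euler number $e$ determines the Seifert invariants. So only the sign of $e$ is missing. The cover corresponding to the centre is the circle bundle over $S^2$ with Euler number $|\Delta|e$. It is a chiral lens space, which reveals the sign, unless the centre has order $2$. In that case $Y$ is, up to orientation, the quotient of $S^3$ by a subgroup of $SU(2)$. All cyclic subgroups of order $4$ then give the same chiral lens space, and this reveals the sign.
\end{proof}

\subsection{Pieces with Boundary}

\begin{lemma}\label{lem:marked}
Proposition \ref{prop:recog}(1) holds. Moreover, let $Z$ and $Z'$ be given by descriptions, and known to be both hyperbolic or both triangular. In exponential time we can decide whether some homeomorphism $Z\to Z'$ induces given matrices on the boundary tori.
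\end{lemma}

\begin{proof}
Put $s(m)=(m^2+1,m)$. We take $m$ to be small, but much larger than the bounds that Lemmas \ref{lem:apriori} and \ref{lem:seifert} give for the input. Then $s(m)$ meets each non-zero vector within those bounds between $m$ and $m^3$ times.

Hyperbolicity is decided as follows. Test for irreducibility and atoroidality, and exclude the solid torus and $T^2\times I$. Fill every boundary torus along $s(m)$. The result is hyperbolic if the input is, and otherwise it is triangular or a lens space. So Lemma \ref{lem:closed} decides.

To estimate $L(s)$, choose a small slope $s'$ that meets $s$ once. Fill that cusp along $ms+s'$, and the other cusps along $s(m)$. The normalised length of this multi-slope is $mL(s)$, up to a factor as near to $1$ as we like. Read the lengths of the cores from the holonomy and apply Theorem \ref{thm:HK}(1).

For the last assertion, change framing so that the given matrices are the identity. Suppose that $Z$ and $Z'$ are hyperbolic, and fill both along $s(m)$. The required homeomorphism gives an isometry of the fillings that matches the labelled oriented cores. Conversely, such an isometry restricts to a homeomorphism $Z\to Z'$ whose matrices fix $s(m)$. These matrices preserve normalised lengths, so their entries are much less than $m$. Hence they are the identity.

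Each isometry of the fillings lifts to an element of $PSL_2(\C)$ that moves one base point to within the diameter of the other. It is determined by the images of two non-commuting elements of polynomial displacement, and these images have polynomial displacement too. So Lemma \ref{lem:closed} lets us list the candidates, and check on generators whether they conjugate one lattice onto the other. To compare cores, translate their axes to within the diameter of the base point and try all conjugators of polynomial displacement.

Now suppose that $Z$ and $Z'$ are triangular. Fill the $j$th torus of each, where $j\leq3$, along $s_j=s(m^{4^j})$. We claim that the required homeomorphism exists exactly when the fillings have the same Seifert invariants and the maps $H_1(\partial Z;\mathbb Q)\to H_1(Z;\mathbb Q)$ and $H_1(\partial Z';\mathbb Q)\to H_1(Z';\mathbb Q)$ have the same kernel. Necessity is clear.

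For the converse, the cores are singled out by their multiplicities. So an isomorphism of the fibrations restricts to a homeomorphism $Z\to Z'$. Its $j$th matrix $U_j$ satisfies $U_js_j=\pm s_j$ and carries the fibre $h_j$ to the fibre $\pm h'_j$. One of $h_j\pm h'_j$ thus has zero intersection with $s_j$, which forces $h'_j=\pm h_j$. Hence $U_j=\pm I$. For coherently oriented fibres the kernel contains $h_i-h_j$ but not $h_i+h_j$, so all these signs agree. If they are negative, compose with the homeomorphism of $Z$ that reflects both base and fibre.
\end{proof}

\subsection{Proof of Proposition \ref{prop:recog}}

\begin{proof}
Only (2) remains. The diagram of Lemma \ref{lem:diagram} can be found in exponential time. Indeed, apply Proposition \ref{prop:decomp}, and for each piece try all replacements of the permitted size. For a hyperbolic piece, first certify that the candidate is a $2P$-bounded $\Lambda$-model. Approximate lengths suffice, since a $P$-bounded $2\Lambda$-model exists. Then apply Lemma \ref{lem:marked}. The same lemma handles triangular pieces, and Lemma \ref{lem:closed} handles lens spaces. For solid tori and $T^2\times I$ the framing data are read from homology.

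So we can carry out the moves of Section \ref{sec:param} on each of the two descriptions. The diagrams keep polynomial size. To see this, note that in move (3) the integer $a$ is bounded by the matrix and meridian that the move deletes. So each move increases the sum of the logarithms of all the norms by at most a fixed polynomial.

The final diagrams display the prime summands. Amalgamation gives their JSJ decompositions, with small gluing matrices, controlled fibrations, and descriptions of the hyperbolic pieces. It remains to compare two summands. Seifert fibred summands are compared by their classical invariants. Anosov torus bundles are compared by the conjugacy classes of their monodromies, which are read from continued fractions.

For any other summands, a homeomorphism can be isotoped to respect the JSJ decompositions. Its matrix on a torus of a hyperbolic piece is small, since it preserves normalised lengths. Its matrix on a torus between Seifert fibred pieces is small, since it carries two distinct small fibre slopes to small slopes. We try all matchings of the pieces and their tori, and all small matrices that are compatible with the gluings. For a hyperbolic piece, Lemma \ref{lem:marked} decides whether the matrices are realised. For a Seifert fibred piece, the classification decides it. The fibres must correspond, with coherent orientations if the base is orientable. The bases and the types of the exceptional fibres must agree. If matrices are prescribed on the whole boundary, the relative Euler numbers must agree too.
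\end{proof}

\section{Hardness}

Let us recall the remaining result.

\medskip\noindent\textbf{Theorem \ref{thm:hard}.} Computing $\volt_k(M)$ to within $\varepsilon$ is NP-hard, even if $M$ is hyperbolic and $k$ and $1/\varepsilon$ are given in unary.

\medskip
We build a manifold with one very short geodesic for each vertex of a graph. A minimal volume link must consist of some of these geodesics. All choices cost the same to first order, and the next term of the Neumann--Zagier expansion \cite{NZ} counts edges.

\begin{proof}
It is NP-complete to decide whether a connected cubic graph $\mathcal G$ with $n$ vertices has an independent set of a given size $q<n$ \cite{Moh}. We reduce from this problem, with $k=n-q$.

\medskip\noindent\textbf{Step 1: the manifold.}
For each edge $vw$ of $\mathcal G$, take an oriented truncated tetrahedron, and label two opposite edges of it $v$ and $w$. For each vertex $v$, glue the three tetrahedra having an edge labelled $v$ in a cycle, along the triangles at the ends of those edges. Use the orientation-reversing gluings that match the labelled corners. Double the resulting handlebody along its boundary, and remove the link formed by the edges of the tetrahedra. This gives a fundamental shadow link exterior $N$ in the sense of \cite{CT}.

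The manifold $N$ is hyperbolic and is tiled by $3n$ regular ideal octahedra, each of volume $v_8$. Its group lies in the symmetry group of the octahedral tiling of $\HH^3$, so $\sys(N)\geq c$. Each vertex $v$ gives a cusp, with a meridian $m_v$ and a longitude $l_v$ that lies in the doubling surface.

Let $p=C_0n$, where $C_0$ is a large integer constant. For a set $A$ of vertices, let $N_A$ be the filling of $N$ along $pm_v+l_v$ for $v\in A$. Let $M$ be the filling along all $n$ of these slopes. It has a triangulation with $O(n^2)$ tetrahedra, which can be built in polynomial time.

\medskip\noindent\textbf{Step 2: the volume of $N_A$.}
Give the labelled edges of a truncated tetrahedron dihedral angles $\theta$ and $\varphi$ near zero, and give its other four edges angle zero. The Gram matrix has off-diagonal entries $-\cos\theta$, $-\cos\varphi$ and $-1$. Its cofactors give the length $\ell$ of the first edge:
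$$\cosh\ell=\frac{2+(1-\cos\theta)\cos\varphi}{1+\cos\theta}.$$
Equivalently $\sinh(\ell/2)=\tan(\theta/2)\cos(\varphi/2)$, so
$$\ell(\theta,\varphi)=\theta+\frac{\theta^3}{24}-\frac{\theta\varphi^2}{8}+(\text{terms of order at least five}).$$
With angle $\theta_v$ at every edge labelled $v$, the tetrahedra glue to a cone structure in which the unlabelled cusps are complete. The logarithmic holonomies of $m_v$ and $l_v$ are $2i\theta_v$ and $\sum_{w}\ell(\theta_v,\theta_w)$, where $w$ runs over the neighbours of $v$. Near the complete structure the latter holonomies are holomorphic functions of the former \cite{Thu,NZ}. So the formula also holds for complex $\theta_v$ near zero. In particular each labelled cusp is a $2\times3$ rectangle, and $L(pm_v+l_v)^2=(4p^2+9)/6$. Thus Theorem \ref{thm:HK} applies to every $N_A$.

The equations for cone angle $\alpha$ on $N_A$ are $\theta_v=0$ for $v\notin A$, and
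$$2ip\,\theta_v+\sum_w\ell(\theta_v,\theta_w)=i\alpha\qquad(v\in A).$$
Each equation involves four variables. So, for $p$ larger than a universal constant and $|\alpha|<7$, the contraction principle in the maximum norm gives a unique solution with $\theta_v=O(1/p)$, analytic in $\alpha$. It describes the cone deformation for $\alpha$ near zero. The holonomy character of that deformation is analytic in $\alpha$ by local rigidity \cite{HK98}, so the solution describes it for all $\alpha\leq2\pi$.

Let $d_v$ be the number of neighbours of $v$ in $A$, and put $z=\alpha/(2p-3i)$. One iteration gives, for $v\in A$,
$$\theta_v=z+\frac{(d_v-1)z^3}{8(2ip+3)}+O(\alpha p^{-6}),\qquad \operatorname{Im}\theta_v=\frac{3\alpha}{4p^2+9}-\frac{(d_v-1)\alpha^3}{128p^4}+O(\alpha p^{-5}),$$
with universal implied constants. The core is homotopic to $m_v$, so its length is $2\operatorname{Im}\theta_v$. By the Schl\"afli formula, $\vol N-\vol N_A=\sum_{v\in A}\int_0^{2\pi}\operatorname{Im}\theta_v\,d\alpha$. Writing $e(A)$ for the number of edges with both ends in $A$, we obtain
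\begin{equation}\label{eq:volume}
\vol N_A=3nv_8-\frac{6\pi^2|A|}{4p^2+9}+\frac{\pi^4\bigl(2e(A)-|A|\bigr)}{32p^4}+O(np^{-5}).
\end{equation}

\medskip\noindent\textbf{Step 3: the minimal links.}
Let $X$ be the exterior of a minimal volume $k$-component hyperbolic link in $M$. Any $N_A$ with $|A|=q$ is a competitor, so $\vol X\leq\vol M+Cn/p^2$. If $s$ is a meridian of the link, then $\vol X(s)\geq\vol M$. So Lemma \ref{lem:drop} gives $L(s)\geq cp/\sqrt n$. The multi-slope of all the meridians therefore has normalised length at least $cp/n=cC_0$.

By Theorem \ref{thm:HK}, the link is isotopic to a geodesic link of total length at most $C/C_0^2$. A component that is not one of the $n$ cores would give a closed geodesic in $N$ of at most twice its length. For large $C_0$ this contradicts $\sys(N)\geq c$. Hence the link consists of $k$ of the cores, and
$$\volt_k(M)=\min_{|A|=q}\vol N_A.$$

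For large $C_0$ the error in \eqref{eq:volume} is less than $p^{-4}$. Each edge in $A$ adds $\pi^4/(16p^4)>6p^{-4}$. So the value of $\volt_k(M)$ to within $\varepsilon=p^{-4}$ decides whether $e(A)=0$ for some $A$ with $|A|=q$.
\end{proof}

\end{document}
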